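# Two-Sided Stable-Limits of Macdonald Polynomials and the Conjectures of Haglund and Stanley

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Macdonald and Jack polynomials whose weights have a long block of zeros between the positive and the negative parts. As the block grows, these polynomials converge to Wick products. For reflection-symmetric weights, this turns limits of Schur coefficients and of Littlewood–Richardson coefficients into sums of squares. We deduce the coefficientwise positivity conjectures of Haglund and of Stanley for infinite families of shapes built from arbitrary partitions. In the family for Stanley's conjecture, the classical multiplicities are unbounded.

## 1 Introduction

Let $J_\lambda$ denote the integral form of a Macdonald or Jack symmetric function. We consider two long-standing conjectures about these functions.

**Conjecture** (Haglund, see [AHW, HKOY]). For all partitions $\lambda,\mu$ and integers $k\geq1$, the coefficient of $s_\lambda$ in $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ lies in $\mathbb N[q]$.

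**Conjecture** (Stanley [St, Conj. 8.3]). For the Jack functions with parameter $\alpha$, we have $\langle J_\mu J_\nu,J_\lambda\rangle\in\mathbb N[\alpha]$.

Yoo [Y] proved the first conjecture in two-column and hook cases, and Bhattacharya [Bh] proved it for pairs with Kostka number one. Anshelevich and Huang [AH] proved its specialization $q=1$, $k=2$. They also conjectured that Jack functions with parameter $\alpha$ expand positively in those with parameter $k\alpha$. Recent work on the second conjecture concerns triples with classical multiplicity one (see [R] and its references) and a conjectural formula for one further family [Mi].

Building on Ion and Wu [IW], Bechtloff Weising [BW] obtained stable-limits of non-symmetric Macdonald polynomials by appending zeros to a composition. For symmetric polynomials this operation only returns the usual Macdonald functions. We insert the zeros in the middle of a weight instead:
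$$[\xi,\eta]=(\xi_1,\xi_2,\ldots,0,\ldots,0,\ldots,-\eta_2,-\eta_1)\in\mathbb Z^N .$$
Adding a constant to every entry gives a partition, so both conjectures apply to these weights.

The main result, Theorem 4, says that for any partitions $\xi,\eta$ and all large $N$:

- Haglund's conjecture holds for $\mu=[\xi,\xi]$ and $\lambda=[\gamma,\gamma]$, for any fixed $k$ and any $\gamma$ obtained from $\xi$ by deleting parts.
- Stanley's conjecture holds for $\nu=[\xi,\xi]$ and $\mu=\lambda=[\xi,\eta]$.

This falls short of either full conjecture, and the threshold for $N$ is not made explicit. On the other hand, the shapes may have any number of corners, and the classical multiplicity in the second family is unbounded.

The proof has three steps. First, we show that $P_{[\xi,\eta]}$ converges to the Wick product of $P_\xi$ and $\overline{P_\eta}$, even when the parameters vary with $N$. Next, we write the limits of the relevant coefficients as sums of squares. Finally, we use the hook factors of the integral forms to pass from positive values to positive coefficients.

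Several ingredients come from earlier work. Gaussian limits of power sums are due to Diaconis and Shahshahani [DS], and Jiang and Matsumoto [JM] derived the Jack case from the norm formula used below. For Schur functions, the Wick product formula is that of Koike [Ko] and of Gross and Taylor, see [Da, App. D]. Jack polynomials indexed by pairs of partitions were studied by Sergeev and Veselov [SV]. The last step is in the spirit of the positivity theorems of Poincaré and Pólya and of [OR].

## 2 Definitions and Notation

### 2.1 Macdonald and Jack polynomials

Let $\Lambda$ be the ring of symmetric functions over $\mathbb C$. We write $P_\lambda$ for either the Macdonald functions or the Jack functions. The parameters are called ***positive*** if $0<q,t<1$, respectively $\alpha>0$. For other complex parameters, all quantities are defined by rational continuation. Put
$$v_n=\frac{1-q^n}{1-t^n}\quad\text{or}\quad v_n=\alpha,\qquad \langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}z_\rho\prod_i v_{\rho_i}.$$
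Let $a,l,a',l'$ be the arm, leg, coarm and coleg of a cell, and let $[h]=1+q+\cdots+q^{h-1}$. We use the following facts from [M, Ch. VI].

**(M1)** We have $P_\lambda=m_\lambda+$ lower terms in dominance order, $\langle P_\lambda,P_\mu\rangle=\delta_{\lambda\mu}c'_\lambda/c_\lambda$, and $J_\lambda=c_\lambda P_\lambda$. Here $c_\lambda=\prod(1-q^at^{l+1})$ and $c'_\lambda=\prod(1-q^{a+1}t^l)$. In the Jack case $c_\lambda=\prod(\alpha a+l+1)$ and $c'_\lambda=\prod(\alpha a+l+\alpha)$.

**(M2)** The derivative $\partial P_\lambda/\partial p_n$ is a combination of $P_\mu$ with $\mu\subset\lambda$. For positive parameters, $P_{\lambda/\mu}\neq0$ whenever $\mu\subset\lambda$.

**(M3)** For weakly decreasing $\nu\in\mathbb Z^N$, define the Laurent polynomial $P_\nu=(x_1\cdots x_N)^{-b}P_{\nu+b^N}$ with $b$ large. For positive parameters these are orthogonal for a scalar product $\langle\,,\rangle_N$ given by a probability density on the torus. If $\lambda$ is a partition, then $\langle P_\lambda,P_\lambda\rangle_N=\omega_N(\lambda)\langle P_\lambda,P_\lambda\rangle$, where
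$$\omega_N(\lambda)=\prod\frac{1-q^{a'}t^{N-l'}}{1-q^{a'+1}t^{N-l'-1}}\quad\text{or}\quad\prod\frac{N+\alpha a'-l'}{N+\alpha(a'+1)-l'-1}.\tag{1}$$
In the Macdonald case, with $d=\nu_i-\nu_j$, we also have
$$\langle P_\nu,P_\nu\rangle_N=\prod_{i<j}\frac{(t^{j-i+1};q)_d\,(qt^{j-i-1};q)_d}{(t^{j-i};q)_d\,(qt^{j-i};q)_d}.\tag{2}$$

**(M4)** We have $P_\lambda(q^{-1},t^{-1})=P_\lambda(q,t)$ and $P_\lambda(q,q)=s_\lambda$. The function $P_\lambda(q,q^k)$ is regular on $[0,1]$, and at $q=1$ it is the Jack function with $\alpha=1/k$. The Jack function $P_\lambda$ tends to $m_\lambda$ as $\alpha\to\infty$.

We also use two integrality theorems. The Macdonald function $J_\lambda$ has monomial coefficients in $\mathbb Z[q,t]$ [Kn]. The Jack function $J_\lambda$ has power sum coefficients in $\mathbb Z[\alpha]$ [KS].

### 2.2 Two-sided weights

Throughout, the partitions $\xi,\eta,\gamma,\delta$ are fixed and $N$ is large. Each statement involves only finitely many degrees of $\Lambda$, and conditions are imposed only in those degrees.

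**Definition 1.** Let $\Lambda^\pm=\Lambda\otimes\Lambda$, with $f\otimes g$ written as $f\bar g$. The bar is the $\mathbb C$-linear involution exchanging the two factors. Define
$$\pi_N(f\bar g)=f(x_1,\ldots,x_N)\,g(x_1^{-1},\ldots,x_N^{-1}),\qquad E_N[f\bar g]=\langle f,g\rangle_N .$$
Then $E_N[F\bar G]=\langle\pi_NF,\pi_NG\rangle_N$, with the scalar product extended bilinearly.

Write $(\gamma,\delta)\leq(\xi,\eta)$ if $|\gamma|-|\delta|=|\xi|-|\eta|$ and, for every $j$,
$$\gamma_1+\cdots+\gamma_j\leq\xi_1+\cdots+\xi_j,\qquad \delta_1+\cdots+\delta_j\leq\eta_1+\cdots+\eta_j .$$
Let $V(\xi,\eta)$ be the span of the $P_\gamma\overline{P_\delta}$ with $(\gamma,\delta)<(\xi,\eta)$. This space is finite dimensional and does not depend on $N$.

**Lemma 1.** Let the parameters be positive. There is a unique element $F_N^{\xi,\eta}\in P_\xi\overline{P_\eta}+V(\xi,\eta)$ with $E_N[F_N^{\xi,\eta}\,\bar G]=0$ for all $G\in V(\xi,\eta)$. It satisfies $\pi_NF_N^{\xi,\eta}=P_{[\xi,\eta]}$.

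*Proof.* Let $N\geq|\xi|+|\eta|$. Comparing partial sums from both ends shows that the dominant weights below $[\xi,\eta]$ are exactly the $[\gamma,\delta]$ with $(\gamma,\delta)<(\xi,\eta)$. Moreover $\pi_N(P_\gamma\overline{P_\delta})=m_{[\gamma,\delta]}+$ lower terms. So $\pi_N$ identifies $V(\xi,\eta)$ with the span of the $m_\nu$ for $\nu<[\xi,\eta]$. The lemma now follows from triangularity and orthogonality. ∎

By (1) and Cramer's rule, the coefficients of $F_N^{\xi,\eta}$ are fixed rational functions of $(q,t,t^N)$, respectively of $(\alpha,N)$.

### 2.3 Wick products

**Definition 2.** Give $\mathbb C[y_1,y_2,\ldots]$ the bilinear form $\langle y_\rho,y_\sigma\rangle=\delta_{\rho\sigma}z_\rho$, and put $E[f\bar g]=\langle f,g\rangle$. The ***Wick product*** of $F\in\mathbb C[y,\bar y]$ is
$${:}F{:}=\exp\Big(-\sum_n n\,\partial_{y_n}\partial_{\bar y_n}\Big)F .$$

For formal sequences $x,w$, put $e_x=\exp(\sum x_ny_n/n)$ and $(x,w)=\sum x_nw_n/n$. Then $E[e_x\bar e_w]=e^{(x,w)}$ and ${:}e_x\bar e_w{:}=e^{-(x,w)}e_x\bar e_w$. Hence
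$$E\Big[\prod_i{:}e_{x^i}\bar e_{w^i}{:}\Big]=\exp\sum_{i\neq j}(x^i,w^j).\tag{3}$$
In particular, if $(u_\lambda)$ is an orthonormal basis, then the elements ${:}u_\gamma\bar u_\delta{:}$ are orthonormal for the form $E[F\bar G]$.

**Definition 3.** Let $N\to\infty$ along a sequence, with complex parameters that may depend on $N$. We call this sequence ***tame*** if there are nonzero scalars $s_n=s_n(N)$ and square roots $\|P_\lambda\|_N$ of $\langle P_\lambda,P_\lambda\rangle_N$ with the following property. In the variables $y_n=p_n/s_n$, the elements $P_\lambda/\|P_\lambda\|_N$ converge to an orthonormal basis $(u_\lambda)$ of $\mathbb C[y]$. We call the sequence ***real*** if the $u_\lambda$ have real coefficients.

By (1), fixed positive parameters form a real tame sequence with $s_n=\sqrt{v_n}$.

## 3 Two-Sided Stable-Limits of Macdonald Polynomials

**Theorem 1.** Along a tame sequence, $E_N\to E$ on $\mathbb C[y,\bar y]$. For large $N$ the element $F_N^{\xi,\eta}$ has no pole at the given parameters, and
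$$\frac{F_N^{\xi,\eta}}{\|P_\xi\|_N\|P_\eta\|_N}\longrightarrow{:}u_\xi\bar u_\eta{:}\,.$$

*Proof.* The elements $P_\lambda/\|P_\lambda\|_N$ are orthonormal for $\langle\,,\rangle_N$ and converge to an orthonormal basis. Hence the forms converge, which means $E_N\to E$.

Passing to the limit in (M2) shows that $\partial u_\lambda/\partial y_n$ is a combination of $u_\mu$ with $\mu\subset\lambda$. So ${:}u_\gamma\bar u_\delta{:}-u_\gamma\bar u_\delta$ is a combination of $u_{\gamma^*}\bar u_{\delta^*}$ with $(\gamma^*,\delta^*)<(\gamma,\delta)$.

Let $V_\infty$ be the span of the $u_\gamma\bar u_\delta$ with $(\gamma,\delta)<(\xi,\eta)$. By the previous paragraph, the corresponding Wick products form an orthonormal basis of $V_\infty$. Also ${:}u_\xi\bar u_\eta{:}$ is the unique element of $u_\xi\bar u_\eta+V_\infty$ orthogonal to $V_\infty$. Thus the linear system of Lemma 1, written in the normalized bases, converges to a nonsingular system with this solution. ∎

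For fixed positive parameters, the theorem reads
$$F_N^{\xi,\eta}\longrightarrow\exp\Big(-\sum_n nv_n\,\partial_{p_n}\partial_{\bar p_n}\Big)P_\xi\overline{P_\eta}.\tag{4}$$

**Example.** We have $F_N^{\xi,\emptyset}=P_\xi$ and
$$F_N^{(1),(1)}=p_1\bar p_1-\frac{(1-q)(1-t^N)}{(1-t)(1-qt^{N-1})}\longrightarrow p_1\bar p_1-v_1 .$$

To control the coefficients of a polynomial in $\alpha$ or $q$, we need parameters that move with $N$.

**Lemma 2.** Nonzero Jack parameters $\alpha_N$ form a real tame sequence in each of the following cases:

1. $\alpha_N$ converges to a point of $[0,\infty)$.
2. $|\alpha_N|\to\infty$, and either $\operatorname{Re}\alpha_N\geq0$ or $|\alpha_N|/N\to\infty$.

*Proof.* Write $P_\lambda=\sum_\rho a_{\lambda\rho}(\alpha)p_\rho$. For $\alpha>0$ the matrix
$$O_{\lambda\rho}=a_{\lambda\rho}\sqrt{z_\rho\alpha^{\ell(\rho)}c_\lambda/c'_\lambda}$$
is real orthogonal. Near $0$ and near $\infty$ its entries are meromorphic in $\sqrt\alpha$, and they are bounded for $\alpha>0$. So $O$ has real orthogonal limits as $\alpha\to0$ and as $\alpha\to\infty$ through complex values. In case 1 we have $\omega_N\to1$, so we may take $s_n=\sqrt{\alpha_N}$.

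Now consider case 2. As $\alpha\to\infty$, the $a_{\lambda\rho}$ are bounded by (M4). Writing $m_i$ for the multiplicities of the parts of $\lambda$, we have
$$a_{\lambda\lambda}\to\frac1{\prod m_i!},\qquad \frac{c'_\lambda}{c_\lambda}\sim\alpha^{\ell(\lambda)}\frac{\prod\lambda_i}{\prod m_i!}.$$
Therefore $O_{\lambda\lambda}\to1$, which forces $a_{\lambda\rho}=o(|\alpha|^{(\ell(\lambda)-\ell(\rho))/2})$ for $\rho\neq\lambda$.

The hypothesis gives $|N+n\alpha_N|\asymp\max(N,|\alpha_N|)$ for each $n\geq1$. Telescoping (1) along the rows yields $\omega_N(\lambda)\sim\prod_i(1+\lambda_i\alpha_N/N)^{-1}$. Choose $s_n$ with
$$s_n^2=\frac{\alpha_N}{1+n\alpha_N/N},\qquad\text{so that}\qquad |s_n|\asymp s:=\min(N,|\alpha_N|)^{1/2}.$$
With a suitable sign for $\|P_\lambda\|_N$, the coefficient of $y_\lambda$ in $P_\lambda/\|P_\lambda\|_N$ tends to $z_\lambda^{-1/2}$. For $\rho\neq\lambda$, the coefficient of $y_\rho$ is $O(|a_{\lambda\rho}|s^{\ell(\rho)-\ell(\lambda)})$. If $\ell(\rho)<\ell(\lambda)$, this tends to $0$ because $s\to\infty$. Otherwise it tends to $0$ because $s\leq|\alpha_N|^{1/2}$. ∎

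For $0<r<1$ put $L=\min(N,1/(1-r))$. For $\kappa>0$ define
$$\Omega_N(\kappa)=\{|q|\leq\kappa\}\cup\{re^{i\vartheta}:\kappa\leq r<1,\ |\vartheta|\leq\kappa/L\}.$$

**Lemma 3.** Let $t=q^k$ with $k\geq2$. For every small enough $\kappa$, the convergence (4) is uniform on $\Omega_N(\kappa)$.

*Proof.* The set $\Omega_N(\kappa)$ lies within distance $\kappa$ of $[0,1]$. For small $\kappa$, the functions $v_n^{\pm1}$, $(c'_\lambda/c_\lambda)^{\pm1}$ and the coefficients of $P_\lambda$ are regular on this closed neighborhood. By compactness and Theorem 1, it suffices to show that $\omega_N\to1$ uniformly.

Each factor of $\omega_N$ has the form $1+(q^y-q^x)/(1-q^y)$ with $x,y=kN+O(1)$. The case $|q|\leq\kappa$ is clear. If $r\geq\kappa$ and $1-r\geq1/N$, the denominator is bounded below and the numerator is $O(r^N(1-r))=O(1/N)$.

If $1-r<1/N$, write $q=e^{-w/y}$ with $|w|$ bounded. For small $\kappa$ we have $|\operatorname{Im}w|\leq1$. Then the denominator is $\asymp|w|$ and the numerator is $O(|w|/N)$. ∎

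## 4 Reflection Positivity

### 4.1 Connection coefficients

Let $P_\lambda$ and $P^*_\lambda$ be two families with fixed positive parameters, and put $w_n=v_n^*-v_n$. Let $D_n=n\,\partial/\partial p_n$ and $D_\rho=\prod_i D_{\rho_i}$. Let $A_\rho(\xi,\gamma)$ be the coefficient of $P^*_\gamma$ in $D_\rho P_\xi$.

**Theorem 2.** The coefficient of $P^*_{[\gamma,\delta]}$ in $P_{[\xi,\eta]}$ converges to
$$\sum_\rho\frac{\prod_iw_{\rho_i}}{z_\rho}\,A_\rho(\xi,\gamma)\,A_\rho(\eta,\delta).\tag{5}$$
Suppose that all $w_n>0$ and that $(\eta,\delta)=(\xi,\gamma)$. Then this limit is nonnegative. It is strictly positive if $\gamma$ is obtained from $\xi$ by deleting parts.

*Proof.* The coefficient equals $E_N^*[F\bar G]/E_N^*[G\bar G]$, where $F=F_N^{\xi,\eta}$ and $G=F_N^{*\,\gamma,\delta}$. Apply (4) to both families. By the orthogonality of Wick products, the limit is the coefficient of $P^*_\gamma\overline{P^*_\delta}$ in
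$$\exp\Big(\sum_n\frac{w_n}{n}D_n\bar D_n\Big)P_\xi\overline{P_\eta}.$$
Expanding the exponential gives (5). When $(\eta,\delta)=(\xi,\gamma)$, this is a positive combination of squares.

By Taylor's formula, $P_\xi[X+Y]=\sum_\rho z_\rho^{-1}p_\rho[X]\,(D_\rho P_\xi)[Y]$. So the limit is positive as soon as $P^*_\gamma[Y]$ occurs in $P_\xi[X+Y]$.

Write $\xi=\zeta\cup\gamma$. The function $P_\xi[X+Y]$ is a combination of terms $m_\sigma[X]m_\tau[Y]$ with $\sigma\cup\tau\leq\xi$. Such a term contributes to $P^*_\zeta[X]P^*_\gamma[Y]$ only if $\sigma\geq\zeta$ and $\tau\geq\gamma$. This forces $\sigma=\zeta$ and $\tau=\gamma$, so the coefficient of $P^*_\zeta[X]P^*_\gamma[Y]$ is $1$. ∎

**Remark.** The condition $w_n>0$ holds for Jack parameters $\alpha<\alpha^*$. So for each $\alpha$ and $k$, the coefficients with $(\eta,\delta)=(\xi,\gamma)$ and $\gamma$ obtained by deleting parts have the sign conjectured in [AH] once $N$ is large.

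### 4.2 Littlewood–Richardson coefficients

Let $f_N$ be the coefficient of $P_{[\xi,\eta]}$ in $P_{[\gamma,\gamma]}P_{[\xi,\eta]}$. For $h,f,g\in\mathbb C[y]$, let $\Phi(h;f,g)\in\mathbb C[y]\otimes\mathbb C[y']$ be obtained by replacing each $y_n$ in $h$ by $n(\partial_{y_n}+\partial_{y'_n})$ and applying the result to $f(y)g(y')$.

**Theorem 3.** Along a real tame sequence,
$$\frac{f_N}{\langle P_\gamma,P_\gamma\rangle_N}\longrightarrow\langle\Phi,\Phi\rangle\geq0,\qquad\text{where }\Phi=\Phi(u_\gamma;u_\xi,u_\eta).$$
The limit is at least $1$ if $\gamma=\xi$. For fixed positive parameters, it is strictly positive whenever $\gamma\subset\xi$.

*Proof.* By Theorem 1, the limit is $E[{:}u_\gamma\bar u_\gamma{:}\;{:}u_\xi\bar u_\eta{:}\;{:}u_\eta\bar u_\xi{:}]$. We claim that for all polynomials
$$E[{:}h_1\bar h_2{:}\;{:}f_2\bar g_1{:}\;{:}g_2\bar f_1{:}]=\langle\Phi(h_1;f_1,g_1),\Phi(h_2;f_2,g_2)\rangle .$$
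Both sides are multilinear, so it is enough to take $h_i=e_{a^i}$, $f_i=e_{b^i}$ and $g_i=e_{c^i}$. Then $\Phi(h_i;f_i,g_i)=e^{(a^i,\,b^i+c^i)}e_{b^i}\otimes e_{c^i}$. By (3), both sides equal the exponential of
$$(a^1,b^1+c^1)+(a^2,b^2+c^2)+(b^1,b^2)+(c^1,c^2).$$

This proves the limit formula, and $\langle\Phi,\Phi\rangle\geq0$ because $\Phi$ is real. The component of $\Phi$ of top degree in $y'$ is $(u_\gamma^\perp u_\xi)\otimes u_\eta$, where $\perp$ denotes the adjoint of multiplication. It has norm $1$ if $\gamma=\xi$. For fixed positive parameters and $\gamma\subset\xi$, it is nonzero by (M2). ∎

**Example.** At $\alpha=1$ we have $\omega_N=1$, so $f_N=\langle\Phi,\Phi\rangle$ exactly for large $N$. Take $\gamma=\xi=\eta$.

- For $\xi=(1)$ the multiplicity is $2$.
- For $\xi=(2,1)$ it is $1+8+8+1=18$. After shifting, this is the multiplicity of $s_{(6,5,4^{N-4},3,2)}$ in $s_{(4,3,2^{N-4},1)}^2$.
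- If $\xi$ has $m$ removable corners, the top two components of $\Phi$ already contribute $1+m^3$.

## 5 Coefficientwise Positivity

### 5.1 Smoothing by $q$-integers

Fix $k\geq2$ and a partition $\gamma$ obtained from $\xi$ by deleting parts. Let $K_N(q)$ be the coefficient of $s_{[\gamma,\gamma]}$ in $P_{[\xi,\xi]}(q,q^k)$, and let $K(q)$ be its limit (5). Here $w_n=1-[n]/[kn]$ is positive on $(0,1]$. By Theorem 2 we may therefore write $K=q^eg$, where $e\geq0$ and $g$ is a rational function that is regular and strictly positive on $[0,1]$. Put $g_N=q^{-e}K_N$.

**Lemma 4.** For small $\kappa$ and large $N$, the function $g_N$ is holomorphic in the open unit disc. We have $g_N-g\to0$ uniformly on $\Omega_N(\kappa)$, and $|g_N|\leq N^{O(1)}$ for $\kappa\leq|q|\leq1-N^{-3}$.

*Proof.* For Schur functions $\omega_N=1$. So for large $N$, the coefficient $K_N$ is a fixed linear functional applied to $F_N^{\xi,\xi}$. Lemma 3 then gives $K_N-K\to0$ uniformly on $\Omega_N(\kappa)$.

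For the family $P_\lambda(q,q^k)$ we have $\omega_N\equiv1$ modulo $q^N$, and the limiting linear system is nonsingular at $q=0$. Hence $K_N\equiv K$ modulo $q^N$. So $g_N$ is regular at $0$, and the maximum principle gives the uniform convergence of $g_N$.

For the last bound, apply Cramer's rule to the system in Lemma 1. Its entries, and the coefficients of the fixed $P_\lambda$ involved, have denominators that are products of boundedly many factors $1-q^x$ with $x\geq1$. Their numerators are bounded on the disc.

The determinant of the system is the product of the norms $\langle P_\nu,P_\nu\rangle_N$ over $\nu<[\xi,\xi]$. In (2), the products in which one index runs over the zero block of $\nu$ telescope. So the determinant is a ratio of boundedly many factors $1-q^x$. Thus $K_N$ is holomorphic in the disc, and $|K_N|\leq C(1-|q|)^{-C}$ with $C$ independent of $N$. ∎

We use the following result [BMM, Thm. 1.1]. If an integer-valued random variable $X$ has a log-concave distribution, then
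$$\max_m\mathbb P(X=m)\asymp(1+\operatorname{Var}X)^{-1/2}\tag{6}$$
with absolute constants.

**Lemma 5.** Let $H=\prod_s[h_s]$ be a product of $O(N)$ factors with $2\leq h_s=O(N)$. Suppose that at least $N/2$ of the factors are ***long***, meaning $h_s\geq N/4$. Then for large $N$, the coefficient of $q^j$ in $Hg_N$ is positive for all $0\leq j\leq\frac12\deg H$.

*Proof.* For $j=0$ the coefficient is $g_N(0)>0$, so let $j\geq1$. The coefficients $H_m$ of $H$ are symmetric and log-concave. Put
$$r=\min(H_{j-1}/H_j,\;1-N^{-3}).$$
Let $X$ be the random variable with $\mathbb P(X=m)=H_mr^m/H(r)$, and let $\varphi$ be its characteristic function. If $r=H_{j-1}/H_j$, then $j$ is a mode of $X$. Since $H_{j-1}/H_j\leq1$ and $\deg H=O(N^2)$, in both cases
$$\mathbb P(X=j)\geq\tfrac12\max_m\mathbb P(X=m)\geq cN^{-2}.$$
By Cauchy's formula, the coefficient we want is a positive multiple of
$$g(r)\,\mathbb P(X=j)+\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\vartheta)\big(g_N(re^{i\vartheta})-g(r)\big)e^{-ij\vartheta}\,d\vartheta.\tag{7}$$

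We first bound $\int|\varphi|$. The variable $X$ is a sum of independent truncated geometric variables $U_s$, with $\operatorname{Var}U_s\asymp r\min(h_s,1/(1-r))^2$. This variance is $O(rL^2)$ for every factor and is $\asymp rL^2$ for the long ones. Write $X=X_1+X_2$, where each $X_i$ contains about half of the long factors. Then $X$, $X_1$ and $X_2$ have comparable variances. Cauchy–Schwarz, Parseval and (6) give
$$\frac1{2\pi}\int|\varphi|\leq\Big(\max_m\mathbb P(X_1=m)\,\max_m\mathbb P(X_2=m)\Big)^{1/2}\leq B\,\mathbb P(X=j),$$
where $B$ does not depend on $N$ or $j$.

Let $g_0=\min_{[0,1]}g$. Choose $\kappa$ so small that $|g(q)-g(|q|)|\leq g_0/4B$ on every $\Omega_N(\kappa)$. By Lemma 4, the part of the integral in (7) over $\Omega_N(\kappa)$ contributes at most $\frac12g_0\,\mathbb P(X=j)$ in absolute value.

On the rest of the circle we have $r\geq\kappa$ and $|\vartheta|\geq\kappa/L$. Put $n=\max(2,\lfloor L/4\rfloor)$. Each long $U_s$ takes each of the values $0,\ldots,n-1$ with probability at least $c/n$, where $c>0$ is independent of $N$ and $j$. For such $\vartheta$, the characteristic function of the uniform distribution on these values is bounded away from $1$ in modulus. So the same holds for each long $U_s$, and $|\varphi|\leq e^{-c'N}$.

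By Lemma 4, this part of the integral is at most $e^{-c'N}N^{O(1)}=o(\mathbb P(X=j))$. Therefore (7) is positive. ∎

### 5.2 Smoothing by linear factors

**Lemma 6.** For every $0<\kappa<\pi/2$ there is a number $V_0$ with the following property. Let $|\arg\zeta|\geq\kappa$ and $R=|\zeta|>0$. Let $r_1,r_2,\ldots$ be finitely many positive numbers with
$$V=\sum_i\frac{Rr_i}{(R+r_i)^2}\geq V_0 .$$
Then $(\alpha-\zeta)(\alpha-\bar\zeta)\prod_i(\alpha+r_i)$ has nonnegative coefficients, where $\bar\zeta$ is the complex conjugate.

*Proof.* Rescale so that $R=1$, and write $\prod(\alpha+r_i)=\sum b_m\alpha^m$. For $b_m>0$ put $x=b_{m-1}/b_m$ and $y=b_{m+1}/b_m$. It suffices to show that $x+y\geq2\cos\kappa$, so we may assume $x,y<2$.

By log-concavity $xy\leq1$. So there is $r\in[\frac12,2]$ with $x\leq r\leq1/y$. Then $m$ is a mode of the distribution $\mathbb P(n)\propto b_nr^n$. This is the distribution of a sum of independent Bernoulli variables with total variance $V'\geq V/2$.

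Its characteristic function has modulus at most $e^{-V'(1-\cos\vartheta)}$. Hence $|\mathbb P(m\pm1)-\mathbb P(m)|=O(1/V')$. Also $\mathbb P(m)\geq c/\sqrt{V'}$ by (6). It follows that
$$xy=\frac{\mathbb P(m-1)\,\mathbb P(m+1)}{\mathbb P(m)^2}\geq1-O(V^{-1/2}).$$
Since $x+y\geq2\sqrt{xy}$, the lemma follows. ∎

### 5.3 The two conjectures

**Theorem 4** (Main Theorem). Let $\xi\neq\emptyset$ and $\eta$ be partitions, and fix integers $b\geq\xi_1$ and $b'\geq\eta_1$. The following statements hold for all sufficiently large $N$.

**(a)** Fix $k\geq1$ and a partition $\gamma$ obtained from $\xi$ by deleting parts. Put $\mu=[\xi,\xi]+b^N$ and $\lambda=[\gamma,\gamma]+b^N$. Then the coefficient of $s_\lambda$ in $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ lies in $\mathbb N[q]$.

**(b)** Put $\nu=[\xi,\xi]+b^N$, $\mu=[\xi,\eta]+(b')^N$ and $\lambda=[\xi,\eta]+(b+b')^N$. Then the Jack scalar product $\langle J_\mu J_\nu,J_\lambda\rangle$ lies in $\mathbb N[\alpha]$.

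*Proof.* All these partitions have at most $N$ parts, so the coefficients can be computed in $N$ variables.

(a) The case $k=1$ follows from (M4), so let $k\geq2$. The coefficient equals $HK_N$, where
$$H=\prod_{s\in\mu}[a(s)+k(l(s)+1)].$$
It lies in $\mathbb Z[q]$, because $J_\mu$ is integral and $K_N$ is regular at $q=1$.

The product $H$ has $bN$ factors, and the first column of $\mu$ supplies at least $N/2$ long ones. Since $HK_N=q^eHg_N$, Lemma 5 shows that its coefficients are nonnegative in degrees up to $\frac12\deg H$. By (M4) we have $K_N(q^{-1})=K_N(q)$. So the coefficients of $HK_N$ are symmetric about $\frac12\deg H$, and all of them are nonnegative.

(b) The scalar product is $G=c_\mu c_\nu c'_\lambda f_N(\alpha)$, with $f_N$ as in Theorem 3 for $\gamma=\xi$. It lies in $\mathbb Z[\alpha]$ by [KS]. Since $f_N$ is a fixed rational function of $(\alpha,N)$, it has at most $d$ zeros and at most $d$ poles, counted with multiplicity, where $d\geq1$ is independent of $N$.

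We claim that there is $\kappa>0$ such that, for large $N$, every nonzero root $\zeta$ of $f_N$ satisfies
$$\kappa\leq|\zeta|\leq N/\kappa,\qquad|\arg\zeta|\geq\kappa.\tag{8}$$
Otherwise, along some sequence $N\to\infty$, there are nonzero roots $\alpha_N$ with $\alpha_N\to0$, or $|\alpha_N|/N\to\infty$, or $\arg\alpha_N\to0$. By Lemma 2, a subsequence of these is real and tame. Theorem 3 then shows that $f_N(\alpha_N)\neq0$ for large $N$, a contradiction.

The poles of $f_N$ cancel at most $d$ linear factors of $c_\mu c_\nu c'_\lambda$. So $G$ is the product of a constant, some linear factors with nonnegative coefficients, and at most $d$ quadratics $(\alpha-\zeta)(\alpha-\bar\zeta)$ with $\zeta$ satisfying (8). The constant is positive because $G(1)>0$.

Put $w=b+b'$. The first column of $\lambda$ contributes to $c'_\lambda$ the factors $w\alpha+l$ for all but boundedly many $l\in\{1,\ldots,N\}$. Assign to each quadratic its own residue class of $l$ modulo $d$, and let $r_i$ run over the values $l/w$ of the uncancelled factors in that class.

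We check that the sum $V$ of Lemma 6 tends to infinity, uniformly for $\kappa\leq R\leq N/\kappa$. If $R\leq\sqrt N$, each term with $r_i\geq R$ is at least $R/4r_i$, so $V\geq c\log N$. If $R\geq\sqrt N$, there are at least $c\sqrt N$ terms with $r_i\asymp R$, and each of them is bounded below.

By Lemma 6, each quadratic times its assigned linear factors has nonnegative coefficients. Hence so does $G$. ∎

**Remark.** The reflection symmetry is essential to the method. For $\gamma=\delta=\emptyset$ and the Schur expansion at $t=q^k$, the limit (5) equals
$$\big\langle P_\xi[(q+q^2+\cdots+q^{k-1})X],\,P_\eta\big\rangle_{q,q^k}.$$
Haglund's conjecture therefore implies that this number is nonnegative for all $\xi$ and $\eta$ and all $0<q<1$. We have not proved this for $\xi\neq\eta$ and $k\geq3$.
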